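# Easy axis and Ising criticality of the Heisenberg model with local dipolar interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itou, Matsumoto, Nakayama and Onagi simulated the Heisenberg ferromagnet with a local penalty $\lambda(\nabla\cdot S)^2$. At $\lambda=8$ they found $\nu\approx0.601$ and $\eta\approx0.132$, which they associated with the approach to the dipolar fixed point of Aharony and Fisher. We show that their lattice model is instead a uniaxial magnet. For every $\lambda>0$, we prove that the spin-wave free energy is minimal only along $\pm(1,1,1)$, and that the full model has long-range order along this axis at low temperature. A renormalization group calculation in three dimensions, controlled at weak coupling and at large $N$, shows that only this spin component becomes critical. It gives the Ising exponents $\nu=0.629971$ and $\eta=0.036298$ at every finite $\lambda>0$, and uniaxial dipolar behavior at $\lambda=\infty$.

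## I. Introduction

Exchange aligns the spins of a ferromagnet, but much weaker forces can decide how that alignment is lost at the Curie point. Aharony and Fisher showed in 1973 that dipolar forces carry an isotropic magnet away from the Heisenberg fixed point [1]. At their new fixed point the magnetization is divergence-free, and there is scale invariance without conformal invariance [2].

Its exponents are hard to compute. Three-loop perturbation theory gives $\nu=0.700(7)$ [3], and the functional renormalization group gives $\nu\approx0.738$ [4]. Itou *et al.* [5] replaced the constraint by a local penalty of strength $\lambda$, and their simulation gave the much smaller value $\nu\approx0.601$ at $\lambda=8$. They suggested a crossover effect and expected the Aharony–Fisher exponents to emerge as $\lambda\to\infty$. Matsumoto, Nakayama, Onagi and Rychkov [6] later simulated a different lattice model with an exact constraint and obtained $\nu=0.735(27)$. To our knowledge, the universality class of the model of Ref. [5] has remained unidentified.

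In this paper we trace the discrepancy to the forward difference in the penalty term. It leaves all uniform states degenerate, but allows thermal fluctuations to select the axis
$$n=(1,1,1)/\sqrt3 .$$
Our main findings hold for every finite $\lambda>0$.

1. The spin-wave free energy is minimal only at $\pm n$. The anisotropy does not vanish as $\lambda\to\infty$ (Theorem 1).
2. At low temperature, the model has long-range order along $\pm n$ (Theorem 2).
3. At the transition only $n\cdot S$ is critical, and the exponents are those of the Ising model.

The first two statements are proved for the simulated Hamiltonian itself. The third is a renormalization group result, not a theorem. We derive it in two controlled limits and extend it to unit three-component spins by universality.

The mechanism is order by disorder [7]. Rigorous treatments such as Ref. [8] use reflection positivity, which the present model lacks. We instead use coarse-grained contours, in the spirit of Refs. [9,10], and a projection device of Hardt, Kinderlehrer and Lin [11].

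Section II defines the model. Section III determines the easy axis, and Section IV proves long-range order. Section V derives the critical exponents, and Section VI compares them with the simulation. We conclude in Section VII. Two partition function estimates are proved in the Appendix.

## II. Lattice model and its symmetry

We place unit vectors $S_x\in\mathbb R^3$ on a periodic cubic lattice of side $L$. Up to a constant, the Hamiltonian of Ref. [5] is
$$H=\frac12\sum_{x,i}|S_{x+\hat i}-S_x|^2+\lambda\sum_x\Big[\sum_i(S^i_{x+\hat i}-S^i_x)\Big]^2. \tag{1}$$
We write
$$\kappa=\frac{2\lambda}{1+2\lambda},\qquad d_i(k)=e^{ik_i}-1,\qquad \int_k=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}.$$

The Hamiltonian is invariant under $S\to-S$ and under simultaneous permutations of the axes and spin components. Reflecting one axis turns a forward difference into a backward one, so it is not a symmetry. The susceptibility matrix therefore has two independent eigenvalues:
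$$\chi_{ij}=\sum_x\langle S^i_0S^j_x\rangle=\chi_\parallel n_in_j+\chi_\perp(\delta_{ij}-n_in_j).$$

They already differ at high temperature. In Eq. (1), the on-site product $S^1_xS^2_x$ has coefficient $2\lambda$. The off-site products $S^1_xS^2_y$ have total coefficient $-2\lambda$ per site. At $\beta=0$ we have $\langle(S^1_x)^2(S^2_y)^2\rangle=1/15$ for $x=y$, and $1/9$ otherwise. Hence
$$\chi_\parallel-\chi_\perp=3\chi_{12}=\frac{4\beta\lambda}{15}+O(\beta^2). \tag{2}$$

## III. Determination of the easy axis

### A. Spin-wave free energy

Expand around a uniform state $m$. On the plane $m^\perp$, the quadratic kernel is the restriction of $|d|^2+2\lambda\bar d\,d^{T}$. Taking its determinant, the harmonic free energy per site, in units of the temperature, is $\ln(\beta/2\pi)+F(m)$, where
$$F(m)=\frac12\int_k\ln\Big[(1+2\lambda)\,|d|^2\big(|d|^2-\kappa|m\cdot d|^2\big)\Big]. \tag{3}$$

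**Theorem 1.** *For every $\lambda>0$ and every unit vector $m$,*
$$F(m)-F(n)\ge a\,[1-(n\cdot m)^2],\qquad a=\kappa/1080 .$$

The constant is far from optimal. As $\lambda\to\infty$, the last factor in Eq. (3) becomes the square-lattice Laplacian for $m=(1,0,0)$, and one third of the triangular-lattice Laplacian for $m=n$. The spanning-tree constants of these lattices [12] give
$$F(1,0,0)-F(n)\to\tfrac12(1.1662-1.6153+\ln3)\approx0.325 .$$

### B. Proof of Theorem 1

*Step 1: reduction to one parameter.* We may assume $n\cdot m\ge0$. Put $b=3\kappa(n\cdot m)^2\in[0,3\kappa]$, $\bar\kappa=1-\kappa$ and $\Delta=6-b$. For $\xi\in\mathbb C$, define $J_i=|1+\sqrt\kappa\,\xi m_i|$ and
$$P=\sum_iJ_i^2=3+2\sqrt b\,\mathrm{Re}\,\xi+\kappa|\xi|^2,$$
$$D=3+P+\bar\kappa|\xi|^2=\Delta+|\xi+\sqrt b|^2 .$$
Expanding the squares shows that
$$|\xi-\sqrt\kappa\,m\cdot d|^2+|d|^2-\kappa|m\cdot d|^2=D-2\sum_iJ_i\cos(k_i-\theta_i),$$
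where $\theta_i=\arg(1+\sqrt\kappa\,\xi m_i)$. We integrate the reciprocal of this identity over $\xi$ and $k$. The result is
$$-2F(m)=\text{const}+\lim_{R\to\infty}\Big[\int_{|\xi|<R}\frac{d^2\xi}{\pi}\int_0^\infty\!dt\,e^{-tD}\prod_iI_0(2tJ_i)-\ln R^2\Big],$$
with a constant independent of $m$.

The Bessel function $I_0(2t\sqrt y)$ is a product of factors $1+y/y_l$ with $y_l>0$, so it is log-concave in $y\ge0$. Therefore
$$\prod_iI_0(2tJ_i)\le I_0\big(2t\sqrt{P/3}\big)^3,$$
with equality for $m=n$.

Let $p_j$ be the probability that simple random walk on $\mathbb Z^3$ is at its starting point after $2j$ steps. Expanding the right-hand side and integrating over $t$ gives
$$-2F(m)\le\text{const}-\ln\Delta+\sum_{j\ge1}p_jW_j(b), \tag{4}$$
$$W_j(b)=\int\frac{d^2\xi}{\pi}\frac{(12P)^j}{D^{2j+1}} .$$
Equality holds at $b=3\kappa$. It remains to show that the right-hand side of Eq. (4) increases with $b$.

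*Step 2: the first two terms.* Direct integration gives $W_1=6(3-2b+6\kappa)/\Delta^2$. We have $p_1=1/6$ and $6\kappa\ge2b$, and also $(\Delta-3)/\Delta^2\le1/12$. Thus
$$\partial_b(-\ln\Delta+p_1W_1)=\frac1\Delta+\frac{2(6\kappa-3-b)}{\Delta^3}\ge\frac1\Delta-\frac{2(\Delta-3)}{\Delta^3}\ge\frac5{36}. \tag{5}$$

*Step 3: the terms $j\ge2$.* Write $\xi+\sqrt b=\sqrt{D-\Delta}\,e^{i\varphi}$, so that $d^2\xi/\pi=dD\,d\varphi/2\pi$. Then
$$v:=|\xi|^2=D-6+2b-2\sqrt{b(D-6+b)}\cos\varphi .$$
The integrand of $W_j$ is $h(D,v)=12^j(D-3-\bar\kappa v)^j/D^{2j+1}$. We differentiate at fixed $(D,\varphi)$ and integrate the $\cos\varphi$ term by parts:
$$\partial_bW_j=h\big|_{D=\Delta}+\int\frac{d^2\xi}{\pi}\Big[2h_v+2(D-6+2b)\sin^2\!\varphi\;h_{vv}\Big].$$
The first and last terms are nonnegative, because $P\ge0$ and $D\ge6-b$. Dropping them leaves
$$\partial_bW_j\ge-8\bar\kappa j\int\frac{d^2\xi}{\pi D^2}\,4^{j-1}\Big(\frac3D\Big)^j\Big(\frac PD\Big)^{j-1}. \tag{6}$$

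Put $\zeta=\bar\kappa|\xi|^2/D$, so that $3/D+P/D=1-\zeta$. Maximizing at fixed $\zeta$ gives
$$4^{j-1}\Big(\frac3D\Big)^j\Big(\frac PD\Big)^{j-1}\le\frac{\rho_j}{2}(1-\zeta)^{2j-1},\qquad\rho_j=\frac{(2j)^j(2j-2)^{j-1}}{(2j-1)^{2j-1}} .$$
The series $\ln\rho_j=\sum_{l\ge1}(2j-1)^{1-2l}/[2l(2l-1)]$ shows that $\rho_j\le\rho_2=32/27$.

Under the inversion $z=1/\bar\xi$, we have
$$\bar\kappa/\zeta=6|z+\sqrt b/6|^2+\Delta/6,\qquad d^2\xi/D^2=(\zeta/\bar\kappa)^2d^2z .$$
The measure $d^2\xi/(\pi D^2)$ therefore becomes $d\zeta/(6\bar\kappa)$ on $[0,6\bar\kappa/\Delta]\subset[0,1]$. Equation (6) now yields
$$\partial_bW_j\ge-\rho_j/3\ge-32/81. \tag{7}$$

*Step 4: summation.* Watson's integral [13] is $\sum_{j\ge0}p_j=1.516386\ldots$, so $\sum_{j\ge2}p_j<7/20$. Integrating Eqs. (5) and (7) from $b$ to $3\kappa$, we obtain
$$2[F(m)-F(n)]\ge(3\kappa-b)\Big(\frac5{36}-\frac7{20}\cdot\frac{32}{81}\Big)=\frac{3\kappa-b}{1620}.$$
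This is the claimed bound. ∎

## IV. Long-range order

### A. Statement and strategy

**Theorem 2.** *Fix $0<\lambda<\infty$ and $\varepsilon>0$. For every sufficiently large $\beta$ there is an integer $M$ such that, for all $L\in\{10M,11M,\dots\}$ and all sites $x,y$,*
$$\big\langle(n\cdot S_x)(n\cdot S_y)\big\rangle\ge1-\varepsilon .$$

In particular, all nine correlators satisfy $\langle S^i_xS^j_y\rangle=\frac13+O(\sqrt\varepsilon)$, uniformly in distance and volume.

The proof is a Peierls argument on three scales:
$$\ell=\lceil\ln\beta\rceil,\qquad w=\ell\lceil\sqrt\beta/\ell\rceil,\qquad M=Kw .$$
Spin-wave theory is accurate on scale $\ell$, and $w$ is the width of a domain wall. The integer $K$ is a large fixed multiple of 4. Constants $C,c>0$ depend only on $\lambda$. The symbol $o(1)$ refers to $\beta\to\infty$, uniformly in regions and configurations.

Tile the lattice by *cells* $Q$ of side $\ell$, and let $m_Q$ be the average spin in $Q$. For a set $A$, let $H_A$ be the sum of the terms of Eq. (1) whose sites all lie in $A$. Let $E(A)$ be its exchange part, so that $E(A)\le H_A\le(1+6\lambda)E(A)$. For a union of cells, define the cost
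$$X(A)=\ell^3\sum_{Q\subset A}[1-(n\cdot m_Q)^2]+\beta\ell\sum_{\langle QQ'\rangle\subset A}|m_Q-m_{Q'}|^2+\frac\beta\ell E(A),$$
where $\langle QQ'\rangle$ denotes two cells sharing a face. The cost is superadditive over disjoint sets.

Put $f=\ln(\beta/2\pi)+F(n)$. The Appendix proves two bounds for every union of cells $R$.

**Lemma 1.**
$$\int\prod_{x\in R}dS_x\;e^{-\beta H_R+aX(R)}\le e^{-|R|(f-o(1))}.$$

**Lemma 2.** *Let $Z_R(\omega)$ be the partition function in $R$ with exterior spins $\omega$, including all terms that contain a site of $R$. Let $u$ be a unit field equal to $\omega$ outside $R$, and let $\hat R$ be $R$ thickened by one site. Then*
$$\ln Z_R(\omega)\ge-|R|(f+o(1))-C\beta E(\hat R;u)-C\sum_{x\in R}|u_x-n|^2 .$$

All lattice distances and thickenings use the maximum norm.

### B. Good blocks and their signs

Tile the lattice by *blocks* $B$ of side $M$, and let $B^+$ be $B$ thickened by $w$. Call $B$ *good* if $X(B^+)\le T:=\delta w^3$, and *bad* otherwise.

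For a sufficiently small $\delta=\delta(\lambda)$, each good block has a sign $\sigma=\pm1$ such that
$$\ell^3\sum_{Q\subset B^+}|m_Q-\sigma n|^2\le\sum_{x\in B^+}|S_x-\sigma n|^2\le CT. \tag{8}$$

To prove this, let $W\subset B^+$ be a cube of the $w$-grid, or the union of two such cubes sharing a face. Since $w^2\le4\beta$, the discrete Poincaré inequality gives $\ell^3\sum_{Q\subset W}|m_Q-m_W|^2\le CX(W)$. Also, $\mathrm{dist}(m,\{\pm n\})^2\le2[1-(n\cdot m)^2]$ for $|m|\le1$. Hence there is a sign $\sigma_W$ with
$$\ell^3\sum_{Q\subset W}|m_Q-\sigma_Wn|^2\le CX(W)\le C\delta w^3 .$$
For small $\delta$, this bound cannot hold on a cube with both signs. Adjacent cubes thus have the same sign. We sum over cubes and use $\sum_{x\in Q}|S_x-m_Q|^2\le C\ell^2E(Q)\le CX(Q)$ to obtain Eq. (8).

Two blocks *touch* if they share a face, edge or corner. Connectivity of blocks refers to this relation. Touching good blocks have the same sign, because their thickenings share a $w$-cube.

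### C. Peierls estimate

A *cluster* is a connected component of the bad blocks. A nonempty union of clusters $\Gamma$ is *removable* if, within each component of its complement, all blocks touching $\Gamma$ have the same sign. Let $|\Gamma|$ be its number of blocks.

**Lemma 3.** *If $K$ and then $\beta$ are large, every fixed set of blocks $\Gamma$ satisfies*
$$\Pr(\Gamma\text{ is removable})\le q^{|\Gamma|},\qquad q=e^{-aT/32}.$$

*Proof.* Take a configuration in which $\Gamma$ is removable. Let $s=\pm1$ be the common sign attached to each component of the complement, and put $\tilde S=sS$ there.

*Step 1: choice of a collar.* Let $A(t_1,t_2)$ be the set of sites whose distance from $\Gamma$ lies in $(t_1,t_2]$. Define
$$Y(A)=X(A)+\ell^3\sum_{Q\subset A}|\tilde m_Q-n|^2 .$$
At most $26|\Gamma|$ blocks outside $\Gamma$ touch it, and all are good. Equation (8) therefore gives $Y(A(0,M))\le CT|\Gamma|$. Some shell $A_*=A(4jw,4(j+1)w)$ with $0\le j<K/4$ then satisfies
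$$Y_*:=Y(A_*)\le CT|\Gamma|/K .$$
Averaging once more, we find a multiple $t$ of $\ell$ in $[(4j+2)w,(4j+3)w]$ with $Y(A(t-2\ell,t+2\ell))\le C\ell Y_*/w$. Consequently
$$\beta\ell^2E\big(A(t-2\ell,t+2\ell)\big)\le C\ell^4Y_*/w\le Y_*. \tag{9}$$

Let $R$ be $\Gamma$ thickened by $t$. It contains $B^+$ for each $B\in\Gamma$, and a site belongs to at most eight sets $B^+$. Thus
$$X(R)\ge T|\Gamma|/8,\qquad |R|\le27M^3|\Gamma|. \tag{10}$$

*Step 2: interpolation.* Regard $\tilde m_Q$ as a piecewise constant field, and let $\bar m_x$ be its average over $x+[0,\ell)^3$. Let $\vartheta_x$ increase linearly from 0 at distance $t-w$ from $\Gamma$ to 1 at distance $t$, and vanish at smaller distances. Define
$$v_x=n+\vartheta_x(\bar m_x-n)\quad(x\in R),\qquad v_x=\tilde S_x\quad(x\notin R).$$
Then $|v_x|\le1$. On the interpolation region, Jensen's inequality gives
$$\sum|\nabla\bar m|^2\le\ell\sum_{\langle QQ'\rangle\subset A_*}|\tilde m_Q-\tilde m_{Q'}|^2,\qquad\sum|\bar m-n|^2\le Y_* .$$
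Since $\beta|\nabla\vartheta|^2\le C$, it follows that $\beta E(R;v)\le CY_*$.

For the bonds crossing the boundary of $R$, apply the Poincaré inequality to the $3\times3\times3$ group of cells around each boundary cell. These bonds, and the remaining bonds of $\hat R$, contribute at most a constant times the left-hand side of Eq. (9). Hence
$$\beta E(\hat R;v)+\sum_{x\in R}|v_x-n|^2\le CY_*. \tag{11}$$

*Step 3: projection to the sphere.* Following Ref. [11], take $|p|\le1/2$, and let $\Pi_p(v)$ be the point where the ray from $p$ through $v$ meets the unit sphere. This map fixes unit vectors and satisfies
$$|\Pi_p(v)-\Pi_p(v')|\le C|v-v'|/|v-p| .$$
The integral $\int_{|p|\le1/2}|v-p|^{-2}d^3p$ is bounded uniformly in $v$. Averaging over $p$, we find a unit field $u=\Pi_p(v)$ that also obeys Eq. (11) and equals $\tilde S$ outside $R$.

Let $\omega$ be the original configuration outside $R$. For large $K$, Lemma 2 gives
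$$\ln Z_R(s\omega)\ge-|R|(f+o(1))-aT|\Gamma|/16. \tag{12}$$

*Step 4: comparison of weights.* Now fix $s$ and $t$. For each $\omega$ satisfying Eq. (12), Lemma 1 bounds the interior weight of the event (10) by
$$Z_R(s\omega)\,e^{-aT|\Gamma|/16+o(1)|R|}.$$
A term of $H$ lying outside $R$ is contained in one component of the complement of $\Gamma$. It is therefore invariant under $\omega\to s\omega$. Integrating $Z_R(s\omega)$ against the exterior weight thus gives the full partition function.

There are at most $2^{26|\Gamma|}M$ choices of $(s,t)$, and $o(1)|R|=o(T)|\Gamma|$. Summing over these choices proves the lemma. ∎

### D. Proof of Theorem 2

Call a cluster *small* if it fits in a cube with fewer than $L/3M$ blocks per side, and *large* otherwise. A small cluster lifts to $\mathbb Z^3$ and has a well-defined exterior.

We use the boundary-connectivity theorem [14]: for a finite connected set of blocks, the blocks touching it in any face-connected component of its complement form a face-connected set. Two such components can touch only at blocks that touch the set. Hence every small cluster is removable.

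Consider two good blocks that are not enclosed by small clusters and are joined by a path avoiding large clusters. They have the same sign, since the path can be rerouted along the exterior boundaries of the outermost small clusters that it meets. A block touching a large cluster cannot be enclosed by a small one. Hence the union of all large clusters, if nonempty, is also removable.

At most $C^k$ connected sets of $k$ blocks contain a given block. By Lemma 3,
$$\Pr(\text{a large cluster exists})\le\exp\Big[(L/M)^3\!\!\sum_{k\ge L/3M}\!\!(Cq)^k\Big]-1,$$
$$\Pr(B\text{ is in or enclosed by a small cluster})\le\sum_{k\ge1}k(Cq)^k .$$
Both bounds vanish as $\beta\to\infty$, uniformly in $L$. Any nine prescribed blocks are therefore good, with a common sign $\sigma$, with probability $1-o(1)$.

Finally, fix $y-x$ and average $x$ over one block. Then $y$ ranges over at most eight blocks. For unit vectors,
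$$1-(n\cdot S_x)(n\cdot S_y)\le\tfrac12|S_x-\sigma n|^2+\tfrac12|S_y-\sigma n|^2 .$$
Translation invariance and Eq. (8) give
$$1-\langle(n\cdot S_x)(n\cdot S_y)\rangle\le CK^{-3}+o(1).$$
Choosing $K$ and then $\beta$ large completes the proof. ∎

## V. Determination of critical exponents

### A. Mass splitting at the transition

From here on we use standard renormalization group reasoning. We embed the model in the family
$$\mathcal S=H(\phi)+\sum_x\Big[\frac r2\phi_x^2+\frac u4(\phi_x^2)^2\Big],\qquad\phi_x\in\mathbb R^N,$$
where the penalty acts on the first three components. The simulated model is $N=3$, with $u\to\infty$ at $r/u=-\beta$. We can control two limits directly in three dimensions: $u\ll1$ at $N=3$, and $N\gg1$ at any $u>0$, including fixed-length spins.

Setting $d_\alpha=0$ for $\alpha>3$, the massless propagator is
$$G_{\alpha\alpha'}(k)=\frac{\delta_{\alpha\alpha'}}{|d|^2}-\kappa\frac{\bar d_\alpha d_{\alpha'}}{|d|^4}.$$
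At leading order in either limit, tadpoles are proportional to the identity, and only the exchange diagram splits the masses:
$$(\chi^{-1})_{\alpha\alpha'}=r'\delta_{\alpha\alpha'}-\kappa\int_kV(k)\frac{\mathrm{Re}\,\bar d_\alpha d_{\alpha'}}{|d|^4}, \tag{13}$$
$$V(k)=\frac{2u}{1+Nu\,\Pi(k)},\qquad\Pi(k)=\int_p\frac1{|d(p)|^2|d(p+k)|^2}.$$

The kernel $V$ is positive and has full cubic symmetry. In
$$\mathrm{Re}\,\bar d_1d_2=(1-\cos k_1)(1-\cos k_2)+\sin k_1\sin k_2,$$
the second term therefore integrates to zero. Define the convergent, strictly positive integrals
$$g=\int_kV\,\frac{(1-\cos k_1)(1-\cos k_2)}{|d|^4},\qquad g'=\int_kV\,\frac{|d_1|^2}{|d|^4}.$$
The eigenvalues of Eq. (13) are $r'-\kappa(g'+2g)$ along $n$, then $r'-\kappa(g'-g)$ for the perpendicular doublet, and $r'$ for the other components.

The field $\psi=n\cdot\phi$ thus becomes massless first. At that point the doublet has squared mass
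$$\mu^2=3\kappa g>0. \tag{14}$$
This splitting increases with $\lambda$, so a stronger penalty does not restore isotropy.

### B. Effective theory

Integrating out the doublet gives the inverse propagator of $\psi$ at small momentum:
$$\tau+k^2+2\lambda k_\parallel^2\,\frac{\mu^2+k^2}{\mu^2+k^2+2\lambda k_\perp^2}. \tag{15}$$
Here $k_\parallel=n\cdot k$, and $\tau$ measures the distance from the transition. For finite $\lambda$ and $k^2\ll\mu^2/(1+2\lambda)$, the effective action is
$$\int d^3x\Big[\frac12(\nabla_\perp\psi)^2+\frac{1+2\lambda}2(\partial_\parallel\psi)^2+\frac\tau2\psi^2+\frac{u_{\rm eff}}4\psi^4\Big]. \tag{16}$$

At weak coupling, $\mu\propto u^{1/2}$ and $u_{\rm eff}\simeq u$. At large $N$, the $N-3$ additional components have mass $\mu'=\sqrt{\kappa(g'+2g)}$, and both $\mu$ and $\mu'$ are of order $N^{-1/2}$. Their bubble is $\Pi(0)\simeq1/(8\pi\mu')$, so $u_{\rm eff}\simeq8\pi\mu'/N$.

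In both limits $u_{\rm eff}>0$ and $u_{\rm eff}/\mu\to0$. The massive fields therefore decouple before $\psi$ becomes strongly interacting, which justifies the calculation.

The lattice symmetry also permits a term $\psi\,\nabla_\perp\!\cdot\phi_\perp$. Its coefficient is $O(u^2)$ or $O(1/N)$. It changes the stiffness in Eq. (16) only by $O(u^3)$ or $O(1/N)$, and cannot cause a modulated instability in these limits.

After rescaling $x_\parallel$, Eq. (16) is the one-component $\phi^4$ theory, which flows to the Ising fixed point. The bootstrap dimensions $\Delta_\sigma=0.518148806(24)$ and $\Delta_\epsilon=1.41262528(29)$ [15] give
$$\nu=0.629971,\qquad\eta=0.036298,\qquad\gamma=1.23708\qquad(0<\lambda<\infty). \tag{17}$$

If $\lambda\to\infty$ is taken first, Eq. (15) becomes $\tau+k_\perp^2+\mu^2k_\parallel^2/k_\perp^2$ in the scaling region. This is the uniaxial dipolar theory of Larkin and Khmel'nitskii [16]. It has $\nu=1/2$, $\eta=0$ and $\gamma=1$, with logarithmic corrections. Neither order of limits gives the Aharony–Fisher fixed point.

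For $N=3$ and $u=\infty$ there is no small parameter at the transition. Applying Eq. (17) there assumes that the continuous transition reported in Ref. [5] leads directly to the easy-axis phase. Equation (2) and Theorem 2 support this assumption: for that very model, they select the same axis at high and at low temperature.

## VI. Correlation functions and comparison with the simulation

At the Ising point, the leading correlation function is
$$\langle S^i_xS^j_0\rangle\simeq\frac{A\,n_in_j}{(x_\perp^2+x_\parallel^2/c_\parallel)^{\Delta_\sigma}}, \tag{18}$$
with $c_\parallel\simeq1+2\lambda$ in the controlled limits. This matrix has rank one and is not divergence-free. After a linear change of coordinates, it is the correlator of a conformal scalar.

Equation (18) gives a different reading of three observations in Ref. [5].

**Off-diagonal correlations.** These were found to be nonzero and were attributed to finite size. Equation (2) and Theorem 2 show that off-diagonal correlations survive in infinite volume. At criticality, Eq. (18) makes them asymptotically equal to the diagonal ones.

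**Binder parameter.** The measured value of $1-\langle m^4\rangle/(3\langle m^2\rangle^2)$, with $m$ now the magnetization, was $0.407(7)$. This is below even the value $4/9$ of an isotropic three-component Gaussian. In the same normalization, the joint fit of Ref. [6] gives about $0.60$. The isotropic Ising value is about $0.465$ [17], and it shifts when the correlation lengths are anisotropic [18].

**Exponents.** The measured $\nu\approx0.601$ and $\gamma\approx1.12$ lie between the uniaxial dipolar and Ising values, as the crossover in Eq. (15) suggests. This comparison is only qualitative. We have not computed effective exponents for $L\le40$, and in particular we do not reproduce the measured $\eta$.

A direct test is the ratio $\langle(n\cdot m)^2\rangle/\langle m^2\rangle$ at the critical temperature. Cubic symmetry would fix it at $1/3$. We predict that it tends to 1, with a correction of order $L^{-(2-\eta)}$.

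## VII. Summary and discussion

We have proved that the local Heisenberg-dipolar model has the easy axis $(1,1,1)$ and orders along it at low temperature, for every finite $\lambda>0$. In two controlled limits, the same anisotropy leaves a single critical field. Subject to the assumption stated in Section V, the asymptotic exponents at $\lambda=8$ are therefore those of Eq. (17), and extrapolating this model to $\lambda=\infty$ does not measure the isotropic dipolar exponents.

We give no new estimate for the Aharony–Fisher fixed point itself. Our results instead explain why Ref. [5] need not agree with Refs. [3,4,6]. A lattice study of that fixed point must forbid the quadratic anisotropy or tune it away. Centered differences forbid it by cubic symmetry, as does the link model of Ref. [6].

## Appendix: Partition function estimates

### 1. Gaussian integrals in a cell

Let $m_\Sigma$ be the average of the field over a face $\Sigma$ of $Q$, and put $\mathcal J_Q=\ell\sum_\Sigma|m_\Sigma-m_Q|^2$. Telescoping over layers and applying the Cauchy–Schwarz inequality gives $\mathcal J_Q\le4E(Q)$. For large $\ell$, therefore,
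$$H'_Q:=(1-1/\ell)H_Q-3a\mathcal J_Q\ge E(Q)/2 .$$
Summing along a path gives, for any vector field and $x,y\in Q$,
$$|S_x-S_y|^2\le6\ell E(Q). \tag{A1}$$

Consider fields $\pi_x\in m^\perp$. Let $\mathcal Q$ be either $H_Q$ with $\pi=0$ on the outer layer of $Q$, or $H'_Q$ with $\pi=0$ at one site. Then, uniformly in $m$,
$$\ln\int d\pi\,e^{-\mathcal Q(\pi)}=\ell^3[\ln2\pi-F(m)+o(1)]. \tag{A2}$$

Indeed, by Eq. (A1), both forms have spectrum in $[c\ell^{-4},C]$. So does the periodic form on $Q$ after the projector on constant fields is added. Apart from the factor $1-1/\ell$, all three agree on fields that have zero mean and vanish on the outer layer. This subspace has codimension $O(\ell^2)$. By eigenvalue interlacing, their log-determinants differ by $O(\ell^2\ln\ell)$.

The periodic log-determinant is a Riemann sum for $2\ell^3F(m)$. Convergence is uniform because the $m$-dependent part of the integrand is bounded and is equicontinuous away from $k=0$.

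We use the coordinates
$$S_x=m\sqrt{1-|\pi_x|^2/\beta}+\pi_x/\sqrt\beta. \tag{A3}$$
Suppose all $|\pi_x|$ are bounded by a fixed power of $\ell$. Then $\beta H_Q(S)=H_Q(\pi)+o(1)$, and likewise for $H'_Q$. The measure is $\prod_x\beta^{-1}d^2\pi_x$, up to an overall factor $1+o(1)$.

### 2. Proof of Lemma 1

Let $E_\times$ be the exchange energy of the bonds joining different cells of $R$. Comparing neighboring cell averages through their adjacent faces gives
$$\beta\ell\sum_{\langle QQ'\rangle}|m_Q-m_{Q'}|^2\le3\beta\sum_Q\mathcal J_Q+6\beta E_\times/\ell .$$
Since $H_R\ge\sum_QH_Q+E_\times$, we obtain
$$\beta H_R-aX(R)\ge\sum_Q\Big\{\beta H'_Q-a\ell^3[1-(n\cdot m_Q)^2]\Big\}.$$
The resulting integral factorizes over cells.

In one cell, configurations with $\beta E(Q)>\ell^5$ contribute at most $e^{C\ell^3-\ell^5/2}$. This is negligible compared with $e^{-\ell^3f}$, since $f\le\ell+C$.

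For the remaining configurations, let $m$ be the spin at one corner. Equation (A1) permits the coordinates (A3) and gives $\ell^3|m_Q-m|=o(1)$. By Eq. (A2), the cell integral is at most
$$C\beta\,\sup_m\exp\Big\{-\ell^3\Big[\ln\frac\beta{2\pi}+F(m)-a\big(1-(n\cdot m)^2\big)-o(1)\Big]\Big\}.$$
Theorem 1 and $\ln\beta=o(\ell^3)$ bound this by $e^{-\ell^3(f-o(1))}$. ∎

### 3. Proof of Lemma 2

On the outer layer of each cell, restrict the spins to the caps $|S_x-u_x|\le\beta^{-1/2}$, each of area $\pi/\beta$. Terms not belonging to any $H_Q$ involve only these spins and exterior spins. Their sum, multiplied by $\beta$, is at most $C\beta E(\hat R;u)+C|R|/\ell$.

The remaining integral factorizes. It suffices to show that each factor $z_Q$ obeys
$$\ln z_Q\ge-\ell^3(f+o(1))-C\beta H_Q(u)-C\sum_{x\in Q}|u_x-n|^2. \tag{A4}$$

If $\beta H_Q(u)\ge\ell^3$, restrict all spins of $Q$ to their caps. Then $\ln z_Q\ge-\ell^3\ln\beta-2\beta H_Q(u)-C\ell^3$, which implies Eq. (A4).

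Otherwise, let $m$ be the value of $u$ at one corner, and let $\pi^u$ be the coordinates (A3) of $u$. By Eq. (A1), $|\pi^u_x|\le C\ell^2$. Write $\pi=\pi^u+\pi^\partial+\pi^\circ$, where:

- $\pi^\partial$ is supported on the outer layer, with $|\pi^\partial_x|\le1/2$;
- $\pi^\circ$ is supported in the interior, with $|\pi^\circ_x|\le\ell^5$.

The cap constraints hold on this domain for large $\beta$. The cross term in $H_Q$ is odd in $\pi^\circ$, so dropping it lowers the integral. Moreover,
$$H_Q(\pi^u+\pi^\partial)\le2\beta H_Q(u)+C\ell^2 .$$
The Gaussian mean of $\sum_x|\pi^\circ_x|^2$ is at most $C\ell^7$, so the cutoff retains at least half of the Gaussian integral. Equation (A2) now gives
$$\ln z_Q\ge-\ell^3\Big[\ln\frac\beta{2\pi}+F(m)+o(1)\Big]-2\beta H_Q(u).$$

Finally, $F$ is smooth and minimal at $n$, so $F(m)\le F(n)+C|m-n|^2$. Equation (A1) gives $\ell^3|m-n|^2\le2\sum_{x\in Q}|u_x-n|^2+o(1)$. This proves Eq. (A4). ∎
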